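\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\ab}{\bar\alpha_s}
\newcommand{\gb}{\bar\gamma}
\newcommand{\zb}{\bar z}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}

\begin{document}
\title{Forward Jet Production in DIS at NLL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cross section for forward jets in DIS at $x_{jet}\gg x$ is given with
complete next-to-leading logarithmic (NLL) accuracy, including its
normalization. The new element is a closed form for the NLO photon impact factor
in the BFKL scheme in which the kernel and the jet vertex are known. It corrects
the $C_F$ term of the published analytic result and fixes terms which
$\gamma^*\gamma^*$ scattering leaves undetermined. Unlike the published result,
it reproduces the small-$x$ coefficient functions for $F_L$ through three loops.
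\end{abstract}

A jet with $p_T\approx Q$ and momentum fraction $x_{jet}\gg x$ is the classic
probe of BFKL evolution in DIS~\cite{bfkl,mueller}. Mirkes and
Zeppenfeld~\cite{MZ} showed that the ${\cal O}(\alpha_s^2)$ rate for such jets is
far smaller than the one measured at HERA. A leading logarithmic
calculation~\cite{bartels} came closer to the data, but they noted that its
normalization is not under control. Later work has provided
a)~jet cross sections at ${\cal O}(\alpha_s^3)$~\cite{nnlo},
b)~a competing explanation by resolved photons~\cite{KP},
c)~the NLO kernel~\cite{FL} and its application to forward jets, with LO impact
factors~\cite{kepka}, and
d)~the NLO jet vertex~\cite{jet}.
An NLL prediction needs the NLO photon impact factor as well, in the same scheme
as the kernel and the jet vertex.

This impact factor is calculated below, for massless quarks and averaged over
azimuth. We first describe the existing calculations and state the result. Next
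we derive it, by integrating the NLO dipole cross section analytically and
converting it to the BFKL scheme. After a comparison with known results we give
the NLL forward jet cross section.

\section*{NLO Photon Impact Factors}

The momentum space calculation of Refs.~\cite{momspace} is partly numerical.
Balitsky and Chirilli~\cite{BC} found an analytic expression using Wilson lines.
Chirilli and Kovchegov~\cite{CK} built the $\gamma^*\gamma^*$ cross section from
it, and from this Ivanov, Murdaca and Papa~\cite{IMP} read off an impact factor
for the BFKL scheme. Two problems prevent its use for forward jets.

First, the $C_F$ correction was taken in Ref.~\cite{BC} to be a constant factor,
$1+3\alpha_sC_F/4\pi$, fixed by the current correlator without a target. That
condition constrains only one moment of the distribution of dipole sizes.
Colferai, Li and Sta\'sto~\cite{CLS} have already found, by a collinear analysis,
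a $C_F$ term for longitudinal photons which the constant does not reproduce.
Second, a polarization independent term which is odd under $\gamma\to1-\gamma$
cancels between two photons. It does not cancel between a photon and a jet.

We write $\gb=1-\gamma$, $\zb=1-z$, $\ab=\alpha_sN_c/\pi$,
$\beta_0=(11N_c-2n_f)/3$ and
\begin{equation}
\kappa=\gamma\gb,\qquad \chi=2\psi(1)-\psi(\gamma)-\psi(\gb),\qquad
S=\frac{\pi^2}{\sin^2\pi\gamma},
\end{equation}
with $0<{\rm Re}\,\gamma<1$. A prime denotes $d/d\gamma$. For the polarizations
$\la=L,T$ let $h_L(z)=z\zb$, $h_T=1-2h_L$, ${\cal K}_L=4K_0^2$ and
${\cal K}_T=K_1^2$. The LO impact factor and its Mellin transform are
\begin{align}
\Phi_\la(k)&=\int_0^1\! dz\int\!\frac{d^2r}{2\pi}\,Q^2z\zb\,h_\la(z)\,
{\cal K}_\la(Qr\sqrt{z\zb})\,(1-e^{ik\cdot r}),\label{eq:LO}\\
\phi_\la(\gamma)&=\int\!\frac{dk^2}{k^2}\Big(\frac{Q^2}{k^2}\Big)^{\gamma}
\Phi_\la(k)=A_\la B_\la .
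\end{align}
Here $B_\la=\int dz\,h_\la(z)(z\zb)^{-\gamma}$, and $A_\la$ comes from the
integrals over $k$ and $r\sqrt{z\zb}$. With $B=\Gamma(\gb)^2/\Gamma(2\gb)$,
\begin{equation}
A_L=\frac{2\Gamma(1+\gamma)^2\Gamma(\gamma)\Gamma(\gb)}{\Gamma(2+2\gamma)},\quad
A_T=\frac{1+\gamma}{4\gamma}A_L,\quad
B_L=\frac{\gb B}{2(1+2\gb)},\quad B_T=\frac{(1+\gb)B}{1+2\gb}.
\end{equation}

We find that the NLO impact factor in the standard BFKL scheme~\cite{FF}, with
energy scale $s_0$ and $\overline{\rm MS}$ coupling $\alpha_s(\mu_R)$, is
$\phi_\la(1+\ab f_\la)$, where
\begin{align}
f_\la={}&\frac{\chi}{2}\Big[\ln\frac{s_0}{Q^2}+\frac{A_\la'}{A_\la}\Big]
-\frac{\chi'}{2}-S+\frac{\pi^2}{4}+\frac{85}{36}-\frac{5n_f}{18N_c}
+\frac{\beta_0}{4N_c}\Big[\ln\frac{\mu_R^2}{Q^2}+\frac{\phi_\la'}{\phi_\la}\Big]
\nonumber\\
&-\frac{3}{4\kappa}-\frac{5}{4(2+\kappa)}+c_\la\frac{1-2\kappa}{2+\kappa}
+\frac{C_F}{N_c}\,r_\la ,\label{eq:f}\\
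r_\la={}&\frac{S-\chi^2}{2}-\frac{3\chi}{2}-\frac{\pi^2}{6}-1
+\frac{3+2\kappa}{\kappa(2+\kappa)}+c_\la\frac{\kappa}{2+\kappa},\label{eq:r}
\end{align}
and $c_L=1/\gb^2$, $c_T=-1/[\gb(1+\gb)]$. The function $r_\la$ replaces the
constant $3/4$ of Ref.~\cite{BC}.

\section*{Three-Parton Phase Space}

Our starting point is the NLO dipole cross section of Beuf and of H\"anninen,
Lappi and Paatelainen~\cite{beuf}, as written in Eqs.~(6)--(10) of
Ref.~\cite{DHLZ}. The quark, antiquark and gluon are labeled $0,1,2$. They have
light-cone fractions $z_i$ and transverse separations $x_{ij}$. Define
\begin{equation}
X^2=\sum_{i<j}z_iz_jx_{ij}^2,\qquad X_2^2=z_1\zb_1x_{01}^2,\qquad
\xi=\frac{z_2}{\zb_1},\qquad d=\frac{x_{20}\cdot x_{21}}{x_{20}^2x_{21}^2}.
\end{equation}
We keep the terms linear in the dipole amplitudes, $N_{ij}=1-e^{ik\cdot x_{ij}}$.
The correction has two parts. One is Eq.~(\ref{eq:LO}) with the extra factor
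\begin{equation}
\frac{\alpha_sC_F}{\pi}\Big[\frac12\ln^2\frac{z}{\zb}-\frac{\pi^2}{6}+\frac52\Big]
\label{eq:dip}
\end{equation}
in the integrand. The other is
\begin{equation}
\frac{2\alpha_s}{\pi}\int\! dz_1\!\int_{z_{min}}^{\zb_1}\!\frac{dz_2}{z_2}
\int\!\frac{d^2x_{01}d^2x_{20}}{(2\pi)^2}\,Q^2z_1\zb_1
\Big[(a_\la+b_\la){\cal K}_\la(QX)\,{\cal N}
-a_\la{\cal K}_\la(QX_2)\,C_FN_{01}\Big],\label{eq:qg}
\end{equation}
where
\begin{align}
{\cal N}&=C_FN_{01}+\tfrac12N_c(N_{02}+N_{12}-N_{01}), &
a_\la&=h_\la(z_1)\big[1+(1-\xi)^2\big]\big(x_{20}^{-2}-d\big),\nonumber\\
b_L&=\xi^2h_L(z_1)\,d, &
b_T&=\xi^2\Big[h_T(z_1)\,d+\frac{2z_0z_1x_{21}^2d-z_0\zb_0}{X^2}\Big].
\end{align}
The Mellin transform replaces each $N_{ij}$ by $(x_{ij}^2)^\gamma$, times a
factor which is also present at LO.

Now regard $k_i=z_i(x_i-\sum_jz_jx_j)$ as the transverse momenta of three
massless partons. This is the known correspondence between light-cone wave
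functions and $e^+e^-$ final states~\cite{hatta}; we use it only as a change of
variables. The partons have $2p_i\cdot p_j=z_iz_jx_{ij}^2$ and total mass $X$. In
their rest frame the scaled invariants, energy fractions and angles are
\begin{equation}
y_{ij}=\frac{z_iz_jx_{ij}^2}{X^2},\quad e_i=1-y_{jk},\quad
u_i=\frac{z_i}{e_i}=\frac{1+\cos\theta_i}{2},\quad
\zeta_{ij}=\frac{y_{ij}}{e_ie_j}=\frac{1-\cos\theta_{ij}}{2}.
\end{equation}
Since $d^2k_0d^2k_1=(z_0z_1z_2)^2d^2x_{01}d^2x_{20}$, the measure becomes
three-body phase space,
\begin{equation}
z_0z_1z_2\,dz_1dz_2\,d^2x_{01}d^2x_{20}=\pi^2X^2dX^2\,de_0de_1\,d\Omega ,
\end{equation}
where $d\Omega$ is the normalized measure on orientations of the event.

The integrand becomes the $e^+e^-\to q\bar qg$ matrix element:
\begin{equation}
\frac{x_{20}^2x_{21}^2}{X^2}\Big[z_1\zb_1(a_\la+b_\la)+(0\leftrightarrow1)\Big]
=e_0^2h_\la(u_0)+e_1^2h_\la(u_1)\equiv H_\la .\label{eq:H}
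\end{equation}
To see this, insert $2x_{20}\cdot x_{21}=x_{20}^2+x_{21}^2-x_{01}^2$. For $\la=L$
the left side is
\[
y_{01}(z_0\zb_0+z_1\zb_1)+y_{12}(z_1\zb_1-z_0^2)+y_{02}(z_0\zb_0-z_1^2)
=z_0(e_0-z_0)+z_1(e_1-z_1).
\]
For the combination $T+2L$ the first term gives
$y_{01}+y_{12}^2+z_0z_1(x_{21}^2-x_{20}^2)/X^2$. Adding its mirror image gives
$2y_{01}+y_{12}^2+y_{02}^2=e_0^2+e_1^2$, as required.

In order to integrate the two terms of Eq.~(\ref{eq:qg}) separately, we
temporarily set $z_{min}=0$ and multiply the first by $t^\eta$, where $\eta>0$ is
small and
\begin{equation}
t=\frac{y_{02}y_{12}}{y_{01}}=\frac{z_2^2x_{20}^2x_{21}^2}{x_{01}^2X^2}.
\end{equation}
The second is multiplied by the same factor with $X\to X_2$. The $C_F$ part of
the bracket still vanishes for $z_2\to0$ and remains integrable at $x_2=x_0$, so
its limit $\eta\to0$ is unaffected. The $N_c$ part will be converted back to the
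cutoff later.

We shall use three expansions of the integral ($n$ is a unit vector)
\begin{equation}
J(\alpha,\beta)=\int\!\frac{d^2x}{\pi}(x^2)^{\alpha-1}\big((x-n)^2\big)^{\beta-1}
=\frac{\Gamma(\alpha)\Gamma(\beta)\Gamma(1-\alpha-\beta)}
{\Gamma(1-\alpha)\Gamma(1-\beta)\Gamma(\alpha+\beta)} .
\end{equation}
Up to ${\cal O}(\eta^2)$ they are
\begin{equation}
J(\eta,\eta)=\frac2\eta,\quad
J(\gamma,\eta)=\frac1\eta+\chi+\frac\eta2(\chi^2+\chi'),\quad
J(\gamma+\eta,\eta)=\frac1\eta+\chi+\frac\eta2(\chi^2+3\chi').\label{eq:J}
\end{equation}

In the second term of Eq.~(\ref{eq:qg}), symmetry of the $x_2$ integral allows
the replacement $x_{20}^{-2}-d\to x_{01}^2/(2x_{20}^2x_{21}^2)$. This term
therefore multiplies the LO integrand by $\alpha_sC_F/\pi$ times
\[
-\frac{J(\eta,\eta)}{2}\Big(\frac{\zb}{z}\Big)^\eta
\int_0^1\! d\xi\,\xi^{2\eta-1}\big[1+(1-\xi)^2\big]
\;\to\;-\frac1{\eta^2}+\frac{3}{2\eta}-\frac72-\frac12\ln^2\frac z\zb ,
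\]
where terms odd under $z\leftrightarrow\zb$ have been dropped. The logarithm
cancels against Eq.~(\ref{eq:dip}), and the sum is the constant
\begin{equation}
V=-\frac1{\eta^2}+\frac3{2\eta}-1-\frac{\pi^2}{6}.
\end{equation}
In the first term the $X$ integral is the same as at LO. The relative correction
is thus
\begin{equation}
\frac{\alpha_sC_F}{\pi}(R_{01}+V)+\ab\big(R_{02}-\tfrac12R_{01}\big),\qquad
R_{ij}=\frac{1}{2B_\la}\int\!\frac{de_0de_1}{y_{02}y_{12}}\,t^\eta\,
\langle H_\la w_{ij}\rangle ,\label{eq:R}
\end{equation}
with $w_{ij}=(x_{ij}^2/X^2)^\gamma=[\zeta_{ij}/(u_iu_j)]^\gamma$ and
$\langle\cdots\rangle=\int d\Omega\cdots$.

\section*{Angular and Energy Integrals}

For two directions at fixed separation $\zeta$,
\begin{equation}
\langle u_i^{-\alpha}u_j^{-\beta}\rangle
=\frac{\Gamma(1-\alpha)\Gamma(1-\beta)}{\Gamma(2-\alpha-\beta)}\,
{}_2F_1(\alpha,\beta;1;1-\zeta).\label{eq:avg}
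\end{equation}
Indeed, represent the polar axis by a standard Gaussian spinor $g\in\mathbb C^2$.
Then $v_i=|g|^2u_i$ and $v_j=|g|^2u_j$ are the squared moduli of two correlated
complex Gaussians, with joint density
$\zeta^{-1}e^{-(v_i+v_j)/\zeta}I_0\big(2\sqrt{(1-\zeta)v_iv_j}/\zeta\big)$.
Expanding $I_0$, applying Euler's transformation and dividing by the radial
moment $\Gamma(2-\alpha-\beta)$ gives Eq.~(\ref{eq:avg}).

Let $\tau=(1-\zeta)/\zeta$, $\vartheta=\tau\,d/d\tau$ and
$P(\tau)={}_2F_1(\gamma,\gb;1;-\tau)$. Pfaff's transformation and the contiguous
relations turn Eq.~(\ref{eq:avg}) into
\begin{align}
\langle w_{ij}\rangle&=BP, &
\langle h_L(u_i)w_{ij}\rangle&=B_L(1-\vartheta^2/\gb^2)P,\nonumber\\
\langle u_iw_{ij}\rangle&=\tfrac12B(1+\vartheta/\gb)P, &
\langle u_iu_jw_{ij}\rangle&=B_L(2-\zeta+2\vartheta/\gb)P .
\end{align}
For the pair $02$ we eliminate parton 1 by transverse momentum conservation,
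\[
H_L=2e_0^2h_L(u_0)+e_2^2h_L(u_2)+e_0e_2(u_0+u_2-2u_0u_2-\zeta_{02}).
\]
We also use $e_1^2=e_0^2+e_2^2+2e_0e_2(1-2\zeta_{02})$ and
$e_0e_2(1-\zeta_{02})=y_{01}y_{12}$. The transverse case follows from
$H_T=e_0^2+e_1^2-2H_L$. For both polarizations,
\begin{align}
\langle H_\la w_{01}\rangle&=B_\la(e_0^2+e_1^2)(1-c_\la\vartheta^2)P,
\label{eq:w01}\\
\langle H_\la w_{02}\rangle&=B_\la\Big[e_0^2+e_1^2+c_\la\big(2e_0e_2\vartheta
-(2e_0^2+e_2^2)\vartheta^2+2\kappa\,y_{01}y_{12}\big)\Big]P,\label{eq:w02}
\end{align}
with $\tau=t$ in the first line and $\tau=y_{01}y_{12}/y_{02}$ in the second.

The energy integrals are done with the Mellin--Barnes representation
\begin{equation}
P=\int\!\frac{ds}{2\pi i}\,\tilde P(s)\tau^s,\qquad
\tilde P=\frac{\Gamma(\gamma+s)\Gamma(\gb+s)\Gamma(-s)}
{\Gamma(\gamma)\Gamma(\gb)\Gamma(1+s)}
=-\frac1s+\chi-\frac s2(\chi^2+S)+\dots,
\end{equation}
taken along $-\eta<{\rm Re}\,s<0$. It sets $\vartheta=s$ and leaves Dirichlet
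integrals over the $y_{ij}$. We then move the contour to the left of the pole at
$s=-\eta$, where $\eta$ can be set to zero. Only three integrals occur on the new
contour:
\begin{equation}
M_k=\int\!\frac{ds}{2\pi i}\,\frac{\pi\tilde P(s)}{(s+k)\sin\pi s},\qquad
M_0=S,\quad M_1=-\frac1\kappa,\quad M_2=-\frac{1}{\kappa(2+\kappa)}.
\end{equation}
For $k=1,2$ this is Barnes' second lemma, which gives
$-\Gamma(\gamma)\Gamma(\gb)\Gamma(k)^2/[\Gamma(k+\gamma)\Gamma(k+\gb)]$. For
$k\to0$ the pole at $s=-k$ has crossed the contour. One must then add
$\Gamma(\gamma-k)\Gamma(\gb-k)\Gamma(k)^2/[\Gamma(\gamma)\Gamma(\gb)]$, and the
sum tends to $\psi'(\gamma)+\psi'(\gb)=S$.

For $R_{01}$ the Dirichlet integral is, with $\sigma=s+\eta$,
\[
\frac12\int\! de_0de_1\frac{e_0^2+e_1^2}{y_{02}y_{12}}\,t^{\sigma}
=\frac{\pi}{\sin\pi\sigma}\Big[\frac1\sigma-\frac{2}{1+\sigma}+\frac1{2+\sigma}\Big].
\]
The double pole at $\sigma=0$ contributes
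$1/\eta^2-3/(2\eta)-(\chi^2+S)/2-3\chi/2+c_\la$. The new contour contributes
$M_0-2M_1+M_2-c_\la(4M_2-2M_1)$. Hence
\begin{equation}
R_{01}=\frac1{\eta^2}-\frac{3}{2\eta}+\frac{S-\chi^2}{2}-\frac{3\chi}{2}
+\frac{3+2\kappa}{\kappa(2+\kappa)}+c_\la\frac{\kappa}{2+\kappa},
\end{equation}
and $R_{01}+V$ is the function $r_\la$ of Eq.~(\ref{eq:r}).

For $R_{02}$ a monomial $y_{01}^ly_{12}^my_{02}^n$ in Eq.~(\ref{eq:w02})
integrates to
\[
\frac{\Gamma(1+l+s-\eta)\,\Gamma(m+s+\eta)\,\Gamma(n-s+\eta)}
{\Gamma(1+l+m+n+s+\eta)} .
\]
Only terms with $m=0$ have a pole at $s=-\eta$. There the square bracket of
Eq.~(\ref{eq:w02}) is
$2y_{01}+y_{02}^2-c_\la[2\eta y_{02}+\eta^2(2+y_{02}^2)]$, and the residue is
\[
\frac1{2\eta^2}+\frac{2\chi-3}{4\eta}+\frac{\chi^2+S}{4}-\frac{3\chi}{4}
+\frac{\pi^2}{3}+\frac12-\frac32c_\la .
\]
The new contour contributes
\[
-M_0+M_1-2M_2+c_\la\big[(6-\kappa)M_2-3M_1\big]=-S+\frac{4c_\la-1}{2+\kappa}.
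\]
The double poles cancel in the $N_c$ part, and
$R_{02}-\frac12R_{01}=\chi/(2\eta)+g_\la$ with
\begin{equation}
g_\la=\frac{\chi^2}{2}-S+\frac{\pi^2}{3}+\frac12-\frac3{4\kappa}
-\frac5{4(2+\kappa)}+c_\la\frac{1-2\kappa}{2+\kappa}.\label{eq:g}
\end{equation}

\section*{Rapidity Cutoff Schemes}

The remaining pole is the soft gluon divergence. The $N_c$ part has the form
$\int dz_2\,z_2^{2\eta-1}G_\eta(z_2)$. At $z_2=0$ one has $X=X_2$, so that
\[
G_\eta(0)=\frac{B_\la(\gamma+\eta)}{B_\la(\gamma)}
\Big[J(\gamma+\eta,\eta)-\tfrac12J(\eta,\eta)\Big].
\]
Restoring the cutoff replaces $G_\eta(0)/(2\eta)$ by $G_0(0)\ln(1/z_{min})$. By
Eq.~(\ref{eq:J}), the relative correction with the cutoff is
\begin{equation}
\ab\Big[\chi\ln\frac1{z_{min}}+g_\la-\frac{\chi B_\la'}{2B_\la}
-\frac{\chi^2+3\chi'}{4}+\frac{C_F}{N_c}r_\la\Big].\label{eq:zscheme}
\end{equation}

By unitarity, the linearized dipole cross section is a sum of squared
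single-exchange amplitudes over $q\bar q$ and $q\bar qg$ states. The BFKL impact
factor~\cite{FF} is the corresponding sum of squared Reggeon vertices, restricted
to squared masses below $s_\Lambda\to\infty$ and multiplied by
$(s_0/k^2)^{\omega_g}$. From it one subtracts the real emission kernel applied to
the LO impact factor, with weight $\frac12\ln[s_\Lambda^2/(s_0p^2)]$. Here $p$ is
the transverse momentum of the gluon, and in $4+2\ep$ dimensions the gluon
trajectory is
\begin{equation}
\omega_g=-\frac{\ab}{2\ep}\,\frac{\Gamma(1-\ep)\Gamma(1+\ep)^2}{\Gamma(1+2\ep)}
\Big(\frac{k^2}{4\pi}\Big)^{\ep}.
\end{equation}

The real contributions in the two schemes differ only for soft gluons, for which
the squared mass is $p^2/z_2$. The mass cut and the subtraction together replace
$\ln(1/z_{min})$ by $\ln(\sqrt{s_0}/|p|)$.

The virtual contributions differ by gluons with $z_2<z_{min}$. By rapidity
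factorization these multiply every single-exchange amplitude by the same factor,
whatever the projectile~\cite{CH}. We can therefore determine this factor with a
quark. Its self-energy graphs are scaleless. The other graphs give the overlap of
two $q\to qg$ wave functions. If the gluon, with momentum fraction $\xi$, absorbs
the exchange, their relative momenta differ by $(1-\xi)k$; if the quark absorbs
it, they differ by $\xi k$. The transverse integral is the trajectory at that
momentum. The relative one-loop correction with the cutoff is thus
\begin{align}
\delta_z&=\frac{\omega_g}{2}\int_{z_{min}}^1\!\frac{d\xi}{\xi}
\big[1+(1-\xi)^2+\ep\xi^2\big]\Big[(1-\xi)^{2\ep}-\frac{\xi^{2\ep}}{N_c^2}\Big]
\nonumber\\
&=\frac{\omega_g}{2}\Big[2\ln\frac1{z_{min}}+2\psi(1)-2\psi(1+2\ep)
-\frac{3}{2(1+2\ep)}-\frac{C}{N_c^2}\Big],
\end{align}
where $C=\frac12+1/[\ep(1+2\ep)]$ and $z_{min}\to0$ at fixed $\ep>0$. The known
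correction to the quark--Reggeon vertex is~\cite{FFQ}
\begin{equation}
\delta_R=\frac{\omega_g}{2}\Big[\frac1\ep+\psi(1-\ep)+\psi(1)-2\psi(1+\ep)
+\frac{2+\ep-2(1+\ep)n_f/N_c}{2(1+2\ep)(3+2\ep)}-\frac{C}{N_c^2}\Big].
\end{equation}
The $1/N_c^2$ terms, which are specific to the quark, cancel in the difference:
\begin{equation}
2(\delta_R-\delta_z)=\omega_g\Big[2\ln z_{min}+\frac1\ep+\frac{\beta_0}{2N_c}
-\ep K+{\cal O}(\ep^2)\Big],\qquad
K=\frac{67}{18}-\frac{\pi^2}{6}-\frac{5n_f}{9N_c}.
\end{equation}

With $\varphi(k)=\Phi_\la(k)/k^2$, the change of scheme therefore adds to
$\varphi$ the term
\begin{equation}
\ab\!\int\!\frac{d^{2+2\ep}p}{\pi(2\pi)^{2\ep}p^2}
\ln\frac{z_{min}\sqrt{s_0}}{|p|}\,\varphi(k-p)
+\omega_g\Big[2\ln\frac{z_{min}\sqrt{s_0}}{|k|}+\frac1\ep
+\frac{\beta_0}{2N_c}-\ep K\Big]\varphi(k).
\end{equation}
We write $\ln|p|=\ln|k|+\frac12\ln(p^2/k^2)$ and take the Mellin transform in
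three steps.
i)~The coefficient of $\ln(z_{min}\sqrt{s_0}/|k|)$ is the LO kernel, with
eigenvalue $\ab\chi$. The factor $\ln(Q^2/k^2)$ becomes $d/d\gamma$, acting on
$\chi\phi_\la$.
ii)~In the term with $\ln(p^2/k^2)$ we subtract $\theta(k^2-p^2)\varphi(k)$ from
$\varphi(k-p)$. The subtracted piece integrates to
$-\omega_g\varphi/\ep+{\cal O}(\ep)$ and cancels the double pole. The rest is
finite, with eigenvalue
$-\frac12\ab\,\partial_\eta[J(\gamma,\eta)-1/\eta]_{\eta=0}$.
iii)~Coupling renormalization removes the pole in $\omega_g\beta_0/(2N_c)$ and
leaves $\ab\beta_0\ln(\mu_R^2/k^2)/(4N_c)$.
The relative correction from the change of scheme is then $\ab$ times
\begin{equation}
\chi\ln\frac{z_{min}\sqrt{s_0}}{Q}+\frac{(\chi\phi_\la)'}{2\phi_\la}
-\frac{\chi^2+\chi'}{4}+\frac K2
+\frac{\beta_0}{4N_c}\Big[\ln\frac{\mu_R^2}{Q^2}+\frac{\phi_\la'}{\phi_\la}\Big].
\end{equation}
When this is added to Eq.~(\ref{eq:zscheme}), both $z_{min}$ and the $\chi^2$
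terms of the $N_c$ part cancel. The sum is Eq.~(\ref{eq:f}).

\section*{Comparison with Known Results}

Let $f_\la^{\rm old}$ denote Eqs.~(12) and (13) of Ref.~\cite{IMP}, with
$\gamma=\frac12-i\nu$. A partial fraction decomposition gives
\begin{equation}
f_\la-f_\la^{\rm old}=\frac{C_F}{N_c}\Big(r_\la-\frac34\Big)
-\frac12\Big[\chi'+\chi\Big(\frac1\gamma-\frac1\gb\Big)\Big]
+\frac{\beta_0}{4N_c}\frac{\phi_\la'}{\phi_\la}.\label{eq:diff}
\end{equation}
The last two terms are odd under $\gamma\leftrightarrow\gb$ and drop out of the
$TT$ and $LL$ cross sections from which $f_\la^{\rm old}$ was extracted. We thus
confirm, by a different method, all $N_c$ and $n_f$ terms of those cross
sections. The first term is a real disagreement. At $\gamma=0$ all dipole sizes
have equal weight, and Eq.~(\ref{eq:r}) gives $r_L=r_T=3/4$. This is the
condition used in Ref.~\cite{BC}. The BFKL saddle point, however, is at
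$\gamma=\frac12$, where
\begin{equation}
r_\la=\frac{\pi^2}{3}-8\ln^22-6\ln2+\frac{47+c_\la}{9},\qquad
c_L=4,\quad c_T=-\frac43 .
\end{equation}
The two impact factors are compared at this point in Table~\ref{tab:saddle}.

\begin{table}[t]
\centering
\begin{tabular}{l|cc|cc}
\hline
 & \multicolumn{2}{c|}{longitudinal} & \multicolumn{2}{c}{transverse}\\
 & Ref.~\cite{IMP} & Eq.~(\ref{eq:f}) & Ref.~\cite{IMP} & Eq.~(\ref{eq:f})\\
\hline
$r_\la$  & 0.750 & 0.954 & 0.750 & 0.361\\
$f_\la$  & $-10.20$ & $-10.11$ & $-13.24$ & $-13.41$\\
$f_\la'$ & 6.55 & 8.86 & 7.13 & 13.41\\
\hline
\end{tabular}
\caption{Values of the closed-form NLO corrections at $\gamma=1/2$, for $N_c=3$,
$n_f=4$ and $s_0=\mu_R^2=Q^2$.}
\label{tab:saddle}
\end{table}

Inclusive DIS decides between the two results. Let $\omega$ be the moment
variable conjugate to $x$. With the energy scale dependence of Eq.~(\ref{eq:f}),
$D=d/d\ln Q^2$ at fixed $x$ acts as $\gb+\omega/2$. The $\beta_0$ term only moves
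the coupling to the scale $k$ and is common to $F_2$ and $F_L$. At NLL, therefore,
$F_L=W(D)\,DF_2$, where
\[
W(\gb)=\frac{\phi_L}{\gb(\phi_L+\phi_T)}
\Big[1+\ab\frac{\phi_T(\hat f_L-\hat f_T)}{\phi_L+\phi_T}\Big],\qquad
\hat f_\la=f_\la\big|_{\beta_0=0}+\frac{\chi\phi_\la'}{2\phi_\la}.
\]
For $N_c=3$,
\begin{equation}
W=1-\frac52\gb+\frac{21}{4}\gb^2+\dots+\ab\Big[\frac{17}{36\gb}-\frac{25}{18}
+\Big(\frac{1019}{144}-\zeta_3\Big)\gb+\dots\Big].
\end{equation}

We keep the terms with one quark loop and set $a_s=\alpha_s/4\pi$ and
$\rho=\ab/\omega$. Write $DF_2$ and $F_L$ as $\frac43a_s\sum e_q^2$ times the
$\overline{\rm MS}$ gluon density times factors $E_2$ and $E_L$. The first is
proportional to $P_{qg}+C_{2,g}P_{gg}+DC_{2,g}$, and the published splitting and
coefficient functions~\cite{CaHa,VMV} give
\begin{equation}
E_2=1+\tfrac{13}{6}\rho+\big(\tfrac{71}{18}-\zeta_2\big)\rho^2
-\tfrac{13}{12}\omega-82.0\,a_s-197.8\,a_s\rho+\dots
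\end{equation}
The last number uses the term $-1268.3\,n_f/x$ of the three-loop $P_{qg}$ and the
moment $n_f(11.90/\omega-125.3)$ of the parametrized two-loop $C_{2,g}$. The
logarithmic derivative of $DF_2$ is $\gamma_e=\rho-11a_s(2+\frac{13}{6}\rho)$,
and $W(D)$ acts as $W(\gamma_e)-\frac{11}{2}a_s\rho\,W''(\gamma_e)$. We thus
predict
\begin{equation}
E_L=1-\tfrac13\rho+\big(\tfrac{34}{9}-\zeta_2\big)\rho^2
-\tfrac{11}{18}\omega+1.1\,a_s-123.6\,a_s\rho+\dots
\end{equation}

The same quantity follows from the coefficient functions of Ref.~\cite{MVV}. It
is $3C_{L,g}/(4a_sn_f)$ plus the quark contribution
$\frac83a_s(1/\rho+\frac53+\frac{14}{9}\rho)$. Their three-loop term
$-2044.70\,n_f/x$, for example, gives $-2044.70/16+112/27=-123.6$.
Table~\ref{tab:FL} shows agreement with Eq.~(\ref{eq:f}) at one, two and three
loops, while $r_\la=3/4$ fails at each order. This test is sensitive to
$f_L-f_T$. The polarization independent terms of Eq.~(\ref{eq:diff}) rest on the
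derivation above.

\begin{table}[t]
\centering
\begin{tabular}{l|ccc}
\hline
 & $\omega$ (1 loop) & $a_s$ (2 loops) & $a_s\rho$ (3 loops)\\
\hline
fixed order~\cite{MVV} & $-11/18$ & 1.1 & $-123.6$\\
Eq.~(\ref{eq:f})       & $-11/18$ & 1.1 & $-123.6$\\
Eq.~(\ref{eq:f}) with $r_\la=3/4$ & $-5/6$ & 6.0 & $-135.3$\\
\hline
\end{tabular}
\caption{Coefficients of the NLL terms of $E_L$, from the fixed order calculation
and from the impact factor.}
\label{tab:FL}
\end{table}

\section*{The Forward Jet Cross Section}

All ingredients are now available in one scheme. Let $p_T$ be the transverse
momentum of the jet in the Breit frame, let $Y=\ln(x_{jet}/x)$, and let
${\cal F}=g+(C_F/N_c)\sum(q+\bar q)$ be the effective parton density. We choose
$s_0=Q^2$. Let $1+\ab j(\gamma)$ be the ratio of the NLO to the LO jet vertex, in
the Mellin representation and at conformal spin zero. It depends on the jet
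algorithm and the parton densities. It is given in Refs.~\cite{jet}, and in
explicit form for narrow cone and $k_T$ jets in Refs.~\cite{cone}. The NLL
factorization formula~\cite{IP} then yields
\begin{equation}
\frac{d\sigma_\la}{dx_{jet}\,dp_T^2}
=\frac{4N_c\,\alpha\,\alpha_s^2\sum e_q^2}{p_T^4}\,{\cal F}(x_{jet},\mu_F)
\int\!\frac{d\gamma}{2\pi i}\Big(\frac{p_T^2}{Q^2}\Big)^{\gamma}
\phi_\la\,e^{\ab\chi Y}
\Big[1+\ab(f_\la+j)+\ab^2Y\chi_{1\la}\Big].\label{eq:fj}
\end{equation}
The contour is ${\rm Re}\,\gamma=\frac12$, and
\begin{equation}
\chi_{1\la}=\bar\chi+\frac{\beta_0}{8N_c}\,\chi\Big[\frac{10}{3}-\chi
+2\ln\frac{\mu_R^2}{Qp_T}+\frac{\phi_\la'}{\phi_\la}\Big],
\end{equation}
where $\bar\chi$ is the NLO eigenvalue~\cite{FL} in the convention of Eq.~(6) of
Ref.~\cite{IMP}. The $ep$ cross section is
\begin{equation}
\frac{d\sigma}{dx\,dQ^2}=\frac{\alpha}{\pi xQ^2}
\Big[\Big(1-y+\frac{y^2}{2}\Big)\sigma_T+(1-y)\sigma_L\Big].
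\end{equation}

The ${\cal O}(\alpha_s^2)$ term of Eq.~(\ref{eq:fj}) is the limit $x\ll x_{jet}$
of the cross section of Ref.~\cite{MZ}. The ${\cal O}(\alpha_s^3)$ term is also
complete in this limit, including its $Y$-independent part. At every higher order,
where no fixed order calculation exists, Eq.~(\ref{eq:fj}) gives the coefficients
of both $\alpha_s^{n+2}Y^n$ and $\alpha_s^{n+2}Y^{n-1}$. The second coefficient
contains $\chi^{n-1}(f_\la+j)/(n-1)!$ and is therefore not determined by a
calculation with LO impact factors. The dependence on $s_0$, $\mu_R$ and $\mu_F$,
which leaves the leading logarithmic normalization open, cancels up to NNLL terms.

The size of the new terms can be read from Table~\ref{tab:saddle}. At the saddle
point they change the normalization by $+0.09\,\ab$ for longitudinal and by
$-0.17\,\ab$ for transverse photons. Their effect on the shape is larger. Near
$\gamma=\frac12$ a change in $f_\la'$ acts as a shift of $\ln(p_T^2/Q^2)$. For
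transverse photons the shift is $6.3\,\ab$, or about 1.2 at $\alpha_s=0.2$.

We conclude that the forward jet cross section is now determined at NLL, up to
corrections suppressed by powers of $x/x_{jet}$. We have not compared it with
data. The total NLO correction is large and negative at $s_0=Q^2$, so a comparison
at HERA scales will need a collinear resummation~\cite{salam,CLS} and matching to
fixed order. Eqs.~(\ref{eq:f}) and (\ref{eq:fj}) give the NLL limit which such a
calculation has to reproduce.

\begin{thebibliography}{99}
\bibitem{bfkl} E.A.~Kuraev, L.N.~Lipatov and V.S.~Fadin, Sov. Phys. JETP {\bf 45}
(1977) 199; I.I.~Balitsky and L.N.~Lipatov, Sov. J. Nucl. Phys. {\bf 28} (1978) 822.
\bibitem{mueller} A.H.~Mueller, Nucl. Phys. B (Proc. Suppl.) {\bf 18C} (1991) 125.
\bibitem{MZ} E.~Mirkes and D.~Zeppenfeld, Phys. Rev. Lett. {\bf 78} (1997) 428;
{\it Jet Production in DIS at NLO}, talk at DIS~97, Chicago (1997).
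\bibitem{bartels} J.~Bartels et al., Phys. Lett. {\bf B384} (1996) 300.
\bibitem{nnlo} Z.~Nagy and Z.~Tr\'ocs\'anyi, Phys. Rev. Lett. {\bf 87} (2001)
082001; J.~Currie, T.~Gehrmann and J.~Niehues, Phys. Rev. Lett. {\bf 117} (2016)
042001; J.~Currie et al., JHEP {\bf 05} (2018) 209.
\bibitem{KP} G.~Kramer and B.~P\"otter, hep-ph/9901314.
\bibitem{FL} V.S.~Fadin and L.N.~Lipatov, Phys. Lett. {\bf B429} (1998) 127;
M.~Ciafaloni and G.~Camici, Phys. Lett. {\bf B430} (1998) 349.
\bibitem{kepka} O.~Kepka, C.~Marquet, R.~Peschanski and C.~Royon, hep-ph/0612261.
\bibitem{jet} J.~Bartels, D.~Colferai and G.P.~Vacca, Eur. Phys. J. {\bf C24}
(2002) 83; {\bf C29} (2003) 235. For the scheme used here see F.~Caporale,
D.Yu.~Ivanov, B.~Murdaca, A.~Papa and A.~Perri, arXiv:1112.3752.
\bibitem{momspace} J.~Bartels, D.~Colferai, S.~Gieseke and A.~Kyrieleis,
hep-ph/0208130; V.S.~Fadin, D.Yu.~Ivanov and M.I.~Kotsky, hep-ph/0210406;
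J.~Bartels and A.~Kyrieleis, hep-ph/0407051.
\bibitem{BC} I.~Balitsky and G.A.~Chirilli, arXiv:1009.4729; arXiv:1207.3844.
\bibitem{CK} G.A.~Chirilli and Yu.V.~Kovchegov, arXiv:1403.3384.
\bibitem{IMP} D.Yu.~Ivanov, B.~Murdaca and A.~Papa, arXiv:1407.8447.
\bibitem{CLS} D.~Colferai, W.~Li and A.M.~Sta\'sto, arXiv:2311.07443.
\bibitem{FF} V.S.~Fadin and R.~Fiore, Phys. Lett. {\bf B440} (1998) 359.
\bibitem{beuf} G.~Beuf, arXiv:1606.00777; arXiv:1708.06557; H.~H\"anninen,
T.~Lappi and R.~Paatelainen, Annals Phys. {\bf 393} (2018) 358.
\bibitem{DHLZ} B.~Duclou\'e, H.~H\"anninen, T.~Lappi and Y.~Zhu, arXiv:1708.07328.
\bibitem{hatta} D.M.~Hofman and J.~Maldacena, JHEP {\bf 05} (2008) 012; Y.~Hatta,
JHEP {\bf 11} (2008) 057; S.~Caron-Huot, JHEP {\bf 03} (2018) 036; A.H.~Mueller,
JHEP {\bf 08} (2018) 139.
\bibitem{CH} I.~Balitsky, Nucl. Phys. {\bf B463} (1996) 99; S.~Caron-Huot, JHEP
{\bf 05} (2015) 093.
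\bibitem{FFQ} V.S.~Fadin, R.~Fiore and A.~Quartarolo, Phys. Rev. {\bf D50} (1994)
2265; V.S.~Fadin, R.~Fiore, M.I.~Kotsky and A.~Papa, Phys. Rev. {\bf D61} (2000)
094006.
\bibitem{CaHa} S.~Catani and F.~Hautmann, Nucl. Phys. {\bf B427} (1994) 475.
\bibitem{VMV} A.~Vogt, S.~Moch and J.A.M.~Vermaseren, Nucl. Phys. {\bf B691}
(2004) 129; W.L.~van Neerven and A.~Vogt, Nucl. Phys. {\bf B588} (2000) 345.
\bibitem{MVV} S.~Moch, J.A.M.~Vermaseren and A.~Vogt, hep-ph/0411112,
Eqs.~(3), (6) and (10).
\bibitem{cone} D.Yu.~Ivanov and A.~Papa, arXiv:1202.1082; D.~Colferai and
A.~Niccoli, JHEP {\bf 04} (2015) 071.
\bibitem{IP} D.Yu.~Ivanov and A.~Papa, Nucl. Phys. {\bf B732} (2006) 183.
\bibitem{salam} G.P.~Salam, JHEP {\bf 07} (1998) 019.
\end{thebibliography}

\end{document}
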